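\documentclass{amsproc}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dzii}{\mathsf{Chi}}
\DeclareMathOperator{\paa}{\mathsf{par}}
\DeclareMathOperator{\re}{Re}
\newcommand*{\D}{\,\mathrm{d}}
\newcommand*{\dzi}[1]{\dzii(#1)}
\newcommand*{\dzin}[2]{\dzii^{\langle#1\rangle}(#2)}
\newcommand*{\dz}[1]{\mathcal D(#1)}
\newcommand*{\dzn}[1]{\mathcal D^\infty(#1)}
\newcommand*{\dep}{\mathsf d(\tcal)}
\newcommand*{\escr}{\mathscr E_V}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\slam}{S_{\boldsymbol\lambda}}
\newcommand*{\tcal}{\mathscr T}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}

\begin{document}
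\title[Subnormal weighted shifts on directed trees]
{A characterization of unbounded subnormal weighted shifts on directed trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subnormality of an arbitrary densely defined weighted shift on a directed tree is characterized by the existence of a consistent kernel of measures. This is a matrix analogue of the consistent systems of probability measures of Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel. Their sufficient condition is shown not to be necessary, either for weighted shifts or for composition operators. The trees on which it is necessary are determined, and so are those on which subnormality follows from the Halmos--Bram condition or from Lambert's condition. In each case the answer depends only on the depth of the branching vertices.
\end{abstract}
\maketitle

\section{Introduction}
Subnormal operators were introduced by Halmos \cite{hal}. A bounded one can be recognized by positivity alone, through the Halmos--Bram condition \cite{hal,bram}, its simplification due to Embry \cite{emb}, or Lambert's moment condition \cite{lam}. None of these tests is sufficient in the unbounded case, because there are formally normal operators without normal extensions (see \cite{cod,sch}). The general characterizations of Bishop \cite{bis} and Foia\c{s} \cite{foi} use semispectral measures on the plane. For operators with invariant domains, see \cite{ss1,ss2,css}.

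Weighted shifts on directed trees were introduced in \cite{jjs}. Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel proved in \cite[Theorem 5.1.1]{A} that such a shift is subnormal if its basic vectors are $C^\infty$-vectors and it has a consistent system of probability measures. The hypothesis on $C^\infty$-vectors was removed later, and the criterion was extended to composition and weighted composition operators (see \cite{bdjs,C,W}). The converse is known under determinacy assumptions (see \cite[Theorem 5.1.3]{A} and \cite[Section 4]{B}) and in special situations, such as classical weighted shifts and composition operators over one loop with one branch \cite{N}. As far as we know, it has not been decided whether the converse holds in general.

We show that it does not, and we find the condition that should replace it. By Theorem \ref{main}, a densely defined weighted shift on a directed tree is subnormal if and only if it has a \emph{consistent kernel} of measures indexed by pairs of vertices of the same generation. Nothing is assumed about the tree, the weights, the domains of powers or determinacy. Consistent systems are precisely the diagonal kernels. The off-diagonal entries cannot be dispensed with (Theorem \ref{thmC}), nor can the matrices be split into blocks of bounded size (Proposition \ref{size}). In particular, the consistency condition of \cite{C} is not necessary for subnormality of composition operators (Corollary \ref{comp}). On the other hand, a consistent system does exist if the shift is subnormal, its basic vectors are $C^\infty$-vectors, and no two siblings both give indeterminate moment sequences (Theorem \ref{det}).

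We then determine when each of the simpler conditions is exact. For shifts whose basic vectors are $C^\infty$-vectors,
\[
\text{consistent system}\ \Longrightarrow\ \text{subnormal}\ \Longrightarrow\ \text{Halmos--Bram}\ \Longrightarrow\ \text{Lambert}.
\]
Let $\tcal$ be a countable leafless directed tree. Theorems \ref{thmL}, \ref{thmC} and \ref{thmH} show that, for such shifts on $\tcal$, subnormality is equivalent to
\begin{itemize}
\item Lambert's condition if and only if $\tcal$ has no branching vertex,
\item the existence of a consistent system if and only if no vertex other than the root branches,
\item the Halmos--Bram condition if and only if no vertex other than the root and its children branches.
\end{itemize}
All the counterexamples have positive weights. The first of these statements is close to earlier work and is included to complete the picture. Its positive half is due to Stochel and Szafraniec \cite{ss2}. Non-hyponormal operators satisfying Lambert's condition were built in \cite{jjs2} on trees with a vertex of infinite valency, and in \cite{E,N} on graphs with one circuit. From these papers we borrow the idea of using two measures with the same moments, only one of which has an atom at zero.

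Like the criterion of \cite{A}, Theorem \ref{main} asks for the existence of measures. We obtain a test by explicit positivity conditions on the weights only for the trees in the third statement.

\section{Preliminaries}
\subsection{Notation and terminology}
Put $\rbb_+=[0,\infty)$ and $\zbb_+=\{0,1,2,\ldots\}$. Measures are Borel measures on $\rbb_+$, and $\sigma$ denotes a Borel subset of $\rbb_+$. The unit mass at $s$ is $\delta_s$, while $\delta_{u,v}$ is Kronecker's symbol. We write $t^n\mu$ for the measure $\sigma\mapsto\int_\sigma t^n\D\mu(t)$, with $0^0=1$.

The domain of an operator $S$ is denoted by $\dz S$, and $\dzn S=\bigcap_n\dz{S^n}$. A densely defined operator in a complex Hilbert space $\hh$ is \emph{subnormal} if it has a normal extension in a Hilbert space containing $\hh$. A \emph{semispectral measure} is a weakly countably additive function $F$ whose values are positive operators on $\hh$, with $F(\rbb_+)=I$. By Naimark's theorem, $F$ is the compression to $\hh$ of a spectral measure $E$ in a space spanned by the vectors $E(\sigma)h$, $h\in\hh$.

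\subsection{Directed trees}
We follow the terminology of \cite{jjs,A}. Let $\tcal$ be a directed tree with vertex set $V$, and let $V^\circ$ be the set of vertices other than the root (if there is one). We write $\paa(v)$ for the parent of $v\in V^\circ$ and $\dzi u$ for the set of children of $u$. Put $\dzin nu=\{v\colon \paa^n(v)=u\}$. The tree is \emph{leafless} if every vertex has a child, and a vertex is \emph{branching} if it has at least two children. Set
\[
\dep=\sup\{k\in\zbb_+\colon \paa^k(u)\text{ is defined for some branching vertex }u\},
\]
with $\dep=-1$ if there is no branching vertex. This number does not increase on passing to a subtree.

There is a function $\ell\colon V\to\zbb$, unique up to an additive constant, such that $\ell(v)=\ell(\paa(v))+1$ for $v\in V^\circ$. The sets $G_k=\ell^{-1}(k)$ are the \emph{generations} of $\tcal$.

We denote by $\tcal_{\eta,\kappa}$ the leafless tree with exactly one branching vertex, which has $\eta$ children and $\kappa\in\zbb_+\cup\{\infty\}$ ancestors. Thus $\mathsf d(\tcal_{\eta,\kappa})=\kappa$.

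\subsection{Weighted shifts on directed trees}
Let $\{e_u\}_{u\in V}$ be the standard orthonormal basis of $\ell^2(V)$ and let $\escr$ be its linear span. The weighted shift with complex weights $\{\lambda_v\}_{v\in V^\circ}$ acts, on its maximal domain, by $(\slam f)(v)=\lambda_vf(\paa(v))$ for $v\in V^\circ$, and $\slam f$ vanishes at the root. It is densely defined if and only if $\escr\subseteq\dz\slam$, and then $\escr$ is a core for it \cite[Proposition 3.1.3]{jjs}.

For $v\in\dzin nu$ put $\lambda_{u|v}=\prod_{j=0}^{n-1}\lambda_{\paa^j(v)}$. By \cite[Lemma 2.3.1]{A}, $e_u\in\dzn\slam$ if and only if $\sum_{v\in\dzin nu}|\lambda_{u|v}|^2<\infty$ for all $n$, and then
\[
\slam^ne_u=\sum_{v\in\dzin nu}\lambda_{u|v}e_v.
\]
These vectors have disjoint supports for different $u$. So if $\escr\subseteq\dzn\slam$, then
\begin{equation}\label{norms}
\|\slam^nf\|^2=\sum_{u\in V}|f(u)|^2\|\slam^ne_u\|^2,\quad f\in\dzn\slam,\ n\in\zbb_+.
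\end{equation}

A \emph{consistent system} for $\slam$ is a family $\{\mu_u\}_{u\in V}$ of probability measures such that
\begin{equation}\label{cc}
t\mu_u=\sum_{v\in\dzi u}|\lambda_v|^2\mu_v,\quad u\in V.
\end{equation}
Dividing by $t$ gives the form used in \cite{A}, namely
\[
\mu_u(\sigma)=\sum_{v\in\dzi u}|\lambda_v|^2\int_\sigma\frac1t\D\mu_v(t)+\varepsilon_u\delta_0(\sigma),
\]
with $\varepsilon_u=\mu_u(\{0\})$, $1/0=\infty$ and $0\cdot\infty=0$. The two forms are equivalent.

The Halmos--Bram condition and Lambert's condition are, respectively,
\begin{enumerate}
\item[(H)] $\escr\subseteq\dzn\slam$, and $\sum_{i,j=0}^n\is{\slam^if_j}{\slam^jf_i}\ge0$ for all $n\in\zbb_+$ and all $f_0,\ldots,f_n\in\dzn\slam$;
\item[(L)] $\escr\subseteq\dzn\slam$, and $\{\|\slam^ne_u\|^2\}_{n=0}^\infty$ is a Stieltjes moment sequence for every $u\in V$.
\end{enumerate}
By \eqref{norms}, it suffices to test (H) on $f_j\in\escr$. If $\escr\subseteq\dzn\slam$ and $N$ is a normal extension of $\slam$, then the sum in (H) equals $\|\sum_jN^{*j}f_j\|^2$, so (H) holds. In turn, (H) implies (L): take $f_j=\alpha_j\slam^je_u$, then $f_j=\alpha_j\slam^{j+1}e_u$, and apply the Stieltjes theorem. For classical shifts the following is known (see \cite[Theorems 4 and 5]{ss2} or \cite[Theorems 3.1 and 3.2]{B}).

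\begin{thm}\label{classical}
A unilateral or bilateral weighted shift with nonzero weights which satisfies {\em (L)} is subnormal.
\end{thm}

Deleting the edges $(\paa(v),v)$ with $\lambda_v=0$ splits $\tcal$ into subtrees, which we call \emph{components}. The operator $\slam$ is the orthogonal sum of weighted shifts with nonzero weights on the components. Subnormality, (H) and (L) pass to the summands. Subnormality and the existence of a consistent system pass from the summands to $\slam$.

\begin{lem}\label{leaf}
If $\slam$ is subnormal or satisfies {\em (H)}, then every component is either a single vertex or leafless.
\end{lem}
\begin{proof}
It suffices to show that $|\lambda_v|\le\|\slam e_v\|$ for $v\in V^\circ$. Let $u=\paa(v)$. If $N$ is a normal extension, then $|\lambda_v|=|\is{Ne_u}{e_v}|\le\|N^*e_v\|=\|\slam e_v\|$. Under (H), take $f_0=e_u$ and $f_1=ze_v$ with $z\in\mathbb C$ arbitrary.
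\end{proof}

\subsection{Stieltjes moment sequences}
A Stieltjes moment sequence is \emph{determinate} if it has exactly one representing measure on $\rbb_+$. We need two known facts. The first is a part of \cite[Lemma 2.4.1]{A}, and the second follows from \cite[Theorem 3.8]{bt}.

\begin{lem}\label{moments}
Let $\{\gamma_n\}_{n=0}^\infty$ be a Stieltjes moment sequence.
\begin{enumerate}
\item[(i)] If $\vartheta>0$ and the sequence $(\vartheta,\gamma_0,\gamma_1,\ldots)$ is positive definite, then $\{\gamma_n\}_{n=0}^\infty$ has a representing measure $\mu$ with $\mu(\{0\})=0$ and $\int t^{-1}\D\mu\le\vartheta$.
\item[(ii)] If $\{\gamma_n\}_{n=0}^\infty$ is determinate with representing measure $\mu$, then the polynomials are dense in $L^2(\mu)$.
\end{enumerate}
\end{lem}

We also fix a signed measure of a classical type. Expand the entire function
\[
\prod_{j=1}^\infty\frac{1-2^{-j}z}{1-2^{-j}}=\sum_{k=0}^\infty r_kz^k
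\]
and put $\rho=\sum_kr_k\delta_{2^k}$, $\tau=|\rho|$ and $M_n=\int t^n\D\tau$. These measures are concentrated on $[1,\infty)$, and $0<M_n<\infty$ for all $n\in\zbb$. Evaluating the product at $z=2^n$ gives
\begin{equation}\label{rho}
\int t^n\D\rho=\int t^n\D\delta_0,\quad n\in\zbb_+.
\end{equation}

\section{A General Setting for Subnormality}
\subsection{A criterion on the half-line}
The next result is an unbounded form of Embry's theorem \cite{emb} and a half-line counterpart of the Bishop--Foia\c{s} theorem. The route through a quasinormal extension is well known (cf.\ \cite{emb,ss2,C}). We give the proof because no invariant domain is available here.

\begin{thm}\label{half}
Let $S$ be a densely defined operator in $\hh$ with a core $\mathcal E$. Then $S$ is subnormal if and only if there is a semispectral measure $F$ on $\rbb_+$ such that
\begin{equation}\label{FS}
\is{F(\sigma)Sf}{Sg}=\int_\sigma t\,\is{F(\mathrm dt)f}{g},\quad f,g\in\mathcal E,\ \sigma\text{ bounded}.
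\end{equation}
\end{thm}
\begin{proof}
If $N$ is a normal extension of $S$, then the compression to $\hh$ of the spectral measure of $N^*N$ satisfies \eqref{FS}.

Conversely, let $E$ be the Naimark dilation of $F$, acting in $\kk$. Put $A=\int\sqrt t\,E(\mathrm dt)$ and $\kk_0=E((0,\infty))\kk$. The vectors $E(\sigma)f$, with $f\in\mathcal E$ and $\sigma$ bounded, are total in $\kk$. Their images under $A$ are total in $\kk_0$. By \eqref{FS},
\[
\is{AE(\sigma)f}{AE(\sigma')g}=\int_{\sigma\cap\sigma'}t\,\is{F(\mathrm dt)f}g=\is{E(\sigma)Sf}{E(\sigma')Sg}.
\]
Hence there is an isometry $W\colon\kk_0\to\kk$ such that $WAE(\sigma)f=E(\sigma)Sf$. It intertwines $E$, so $W\kk_0\subseteq\kk_0$. Extend $W$ by the identity on $\kk\ominus\kk_0$ to an isometry on $\kk$ commuting with $E$. Taking $\sigma=[0,n]$ and letting $n\to\infty$, we see that $\mathcal E\subseteq\dz A$ and $WAf=Sf$ for $f\in\mathcal E$. The operator
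\[
U=\begin{pmatrix}W&I-WW^*\\0&W^*\end{pmatrix}
\]
is unitary on $\kk\oplus\kk$ and commutes with $E\oplus E$. Therefore $U(A\oplus A)$ is normal. It extends $S|_{\mathcal E}$ and is closed, so it extends $S$.
\end{proof}

\subsection{Necessity}
The following inequality will separate subnormality from (H).

\begin{lem}\label{ineq}
If $S$ is subnormal, $x\in\dz{S^3}$ and $g\in\dz{S^2}$, then
\begin{multline*}
\|x\|^2-4\|Sx\|^2+4\|S^2x\|^2-2\re\is{S^3x}g+\|Sg\|^2\\
+2\|Sx\|\big(\|g\|^2-2\|Sg\|^2+\|S^2g\|^2\big)^{1/2}\ge0.
\end{multline*}
\end{lem}
\begin{proof}
Write a normal extension of $S$ as $UA$, where $A$ is positive selfadjoint and $U$ is a unitary commuting with $A$. Put $y=U^3x$. Then $A^3y=S^3x$, and $\|A^ky\|=\|S^kx\|$ and $\|A^kg\|=\|S^kg\|$ for $k\le2$. Expanding $\|y-2A^2y+Ag\|^2$, we get
\[
\|x\|^2-4\|Sx\|^2+4\|S^2x\|^2+\|Sg\|^2-4\re\is{S^3x}g+2\re\is{Ay}g\ge0.
\]
Now $\is{Ay}g=\is{S^3x}g+\is{Ay}{g-A^2g}$. Apply the Cauchy--Schwarz inequality to the last term.
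\end{proof}

\section{Consistent Kernels of Measures}
\subsection{The characterization}
Let $\slam$ be densely defined. A \emph{consistent kernel} for $\slam$ is a family of complex measures $\mu_{u,v}$, indexed by the pairs with $\ell(u)=\ell(v)$, such that
\begin{enumerate}
\item[(K1)] the matrix $[\mu_{u,v}(\sigma)]_{u,v\in G_k}$ is positive semidefinite for all $k$ and $\sigma$,
\item[(K2)] $\mu_{u,v}(\rbb_+)=\delta_{u,v}$,
\item[(K3)] for every bounded $\sigma$,
\[
\int_\sigma t\D\mu_{u,v}(t)=\sum_{u'\in\dzi u}\ \sum_{v'\in\dzi v}\lambda_{u'}\overline{\lambda_{v'}}\,\mu_{u',v'}(\sigma).
\]
\end{enumerate}
By (K1) and (K2), the matrices in (K1) lie between $0$ and $I$. So they define a positive contraction $F(\sigma)$ on $\ell^2(V)=\bigoplus_k\ell^2(G_k)$ which leaves each $\ell^2(G_k)$ invariant and satisfies $\is{F(\sigma)e_u}{e_v}=\mu_{u,v}(\sigma)$. In particular, the iterated series in (K3) converges, and its sum is $\is{F(\sigma)\slam e_u}{\slam e_v}$.

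Distinct vertices have no common child. Hence $\{\delta_{u,v}\mu_u\}$ is a consistent kernel if and only if $\{\mu_u\}$ is a consistent system. The following theorem therefore contains \cite[Theorem 5.1.1]{A} and its later versions for trees.

\begin{thm}\label{main}
A densely defined weighted shift on a directed tree is subnormal if and only if it has a consistent kernel.
\end{thm}
\begin{proof}
Let $N$ be a normal extension of $\slam$ and let $E$ be the spectral measure of $N^*N$. Put
\begin{equation}\label{spec}
\mu_{u,v}(\sigma)=\is{E(\sigma)e_u}{e_v},\quad \ell(u)=\ell(v).
\end{equation}
Then (K1) and (K2) are clear, and (K3) is the identity $\is{E(\sigma)Ne_u}{Ne_v}=\int_\sigma t\,\is{E(\mathrm dt)e_u}{e_v}$.

Conversely, let $F$ come from a consistent kernel as above. The set function $\is{F(\cdot)f}f$ is a measure for $f\in\escr$, and hence, by uniform approximation, for all $f\in\ell^2(V)$. Thus $F$ is a semispectral measure. Equality \eqref{FS} holds for $f=e_u$ and $g=e_v$. Indeed, it is (K3) if $\ell(u)=\ell(v)$, and both sides vanish otherwise. Since $\escr$ is a core for $\slam$, Theorem \ref{half} applies.
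\end{proof}

\subsection{Determinacy}
The hypothesis of \cite[Theorem 5.1.3]{A} makes all the sequences $\{\|\slam^ne_v\|^2\}_{n=0}^\infty$ of a subnormal shift determinate. To obtain a consistent system, one exception may be allowed in each family of siblings. Two may not, by Theorem \ref{thmC} applied to $\tcal_{2,1}$.

\begin{thm}\label{det}
Let $\slam$ be subnormal, with $\escr\subseteq\dzn\slam$. Suppose that every vertex has at most one child $v$ for which $\{\|\slam^ne_v\|^2\}_{n=0}^\infty$ is indeterminate. Then $\slam$ has a consistent system.
\end{thm}
\begin{proof}
Take the kernel \eqref{spec} and put $T=N^*N$. Let $v$ and $w$ be distinct children of one vertex. We may assume that $\mu_{v,v}$, which represents $\{\|\slam^ne_v\|^2\}_{n=0}^\infty$, is determinate. By Lemma \ref{moments}\,(ii), $E(\sigma)e_v$ is a limit of vectors $p(T)e_v$, where $p$ is a polynomial. Since $\is{T^ne_v}{e_w}=\is{\slam^ne_v}{\slam^ne_w}=0$ for all $n$, we get $\mu_{v,w}=\mu_{w,v}=0$. Now (K3) shows that $\{\mu_{u,u}\}_{u\in V}$ satisfies \eqref{cc}.
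\end{proof}

\section{Towards Counterexamples}
\subsection{Masses}\label{masses}
In this section $\tcal$ is countable and leafless. Let $m\colon V\to(0,\infty)$, regarded as a measure on $V$, be finite on all the sets $\dzin nu$. Denote by $S_m$ the shift with weights $\lambda_v=\sqrt{m(v)/m(\paa(v))}$, and put $x_v=\sqrt{m(v)}\,e_v$. Then $\escr\subseteq\dzn{S_m}$, $S_m^nx_u=\sum_{v\in\dzin nu}x_v$, and
\begin{equation}\label{gram}
\is{S_m^ix_u}{S_m^jx_v}=m\big(\dzin iu\cap\dzin jv\big).
\end{equation}
For $k\in\zbb$ and vertices with $\ell(u),\ell(v)\ge k$, set
\[
Q_k^m(u,v)=m\big(\dzin{\ell(v)-k}u\cap\dzin{\ell(u)-k}v\big).
\]
This is the mass of the common descendants of $u$ and $v$ in generation $\ell(u)+\ell(v)-k$. The definition is linear in $m$ and also makes sense for $m\ge0$.

The expression \eqref{gram} vanishes unless $\ell(u)-j=\ell(v)-i$. So for $f_j=\sum_u\alpha_{j,u}x_u\in\escr$, the sum in (H) equals
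\[
\sum_k\sum_{u,v}\alpha_{\ell(u)-k,u}\,\overline{\alpha_{\ell(v)-k,v}}\;Q_k^m(u,v).
\]
Hence
\begin{equation}\label{HQ}
S_m\text{ satisfies (H)}\iff Q_k^m\text{ is positive semidefinite for every }k\in\zbb.
\end{equation}

Fix $\theta\colon V\to(0,\infty)$ such that $\theta(u)=\theta(\dzi u)$ for all $u$. To obtain one, choose positive numbers $p_v$ summing to $1$ over each $\dzi u$. Then solve $\theta(v)=p_v\theta(\paa(v))$, starting from any vertex. The shift $S_\theta$ is an isometry, so all the matrices $Q_k^\theta$ are positive semidefinite.

Suppose that $\dep\ge\kappa\ge0$. Choose a branching vertex $u_{-1}$ with at least $\kappa$ ancestors, and denote its ancestors by $u_{-2},u_{-3},\ldots$. Choose infinite paths $v_0,v_1,\ldots$ and $w_0,w_1,\ldots$ starting at two distinct children of $u_{-1}$. Normalize $\ell$ so that it gives the subscripts. The set $Y$ of all the vertices $u_n,v_n,w_n$ will be called a \emph{fork}. No vertex outside $Y$ has a child in $Y$. All the counterexamples on $\tcal$ will be of the form $S_m$ with
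\begin{equation}\label{pert}
m=m_0+\varepsilon\theta,\qquad m_0\ge0,\quad m_0=0\text{ off }Y,\quad\varepsilon>0.
\end{equation}

\subsection{Backward and forward extensions}
Consider $\tcal_{\eta,\infty}$ with $\eta$ finite and with the branching vertex in generation $-1$. Let $Q_{k,q}$ be the finite section of $Q_k^m$ indexed by the vertices $u$ with $k\le\ell(u)\le(k+q)/2$. It involves only the values of $m$ on generations $k,\ldots,q$.

\begin{lem}\label{ext}
Let $p<0\le q$, and let $m$ be a positive function on generations $p,\ldots,q$ of $\tcal_{\eta,\infty}$. Suppose that $Q_{k,q}$ is positive definite for $p\le k\le q$. Then $m$ extends to a positive function on the whole tree for which all the $Q_k^m$ are positive semidefinite.
\end{lem}
\begin{proof}
It suffices to show that the hypothesis can be preserved when $q$ is replaced by $q+1$, and when $p$ is replaced by $p-1$. The two steps can then be alternated. We use the fact that a Hermitian block matrix with one positive definite diagonal block becomes positive definite when the other diagonal block is large enough.

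Give every vertex of $G_{q+1}$ the mass $B$, and let $p\le k\le q+1$. If $k+q$ is even, then $Q_{k,q+1}=Q_{k,q}$. Otherwise $Q_{k,q+1}$ is obtained from $Q_{k,q}$ (which is empty for $k=q+1$) by adjoining generation $(k+q+1)/2$. The number $B$ occurs only in the new diagonal block, which is a diagonal matrix with entries at least $B$. So a large $B$ works for all these $k$.

The mass of the only vertex of $G_{p-1}$ occurs only in the first diagonal entry of $Q_{p-1,q}$. For the other indices $u,v$ of this matrix we have
\[
Q^m_{p-1}(u,v)=\sum_{u'\in\dzi u}\ \sum_{v'\in\dzi v}Q^m_{p+1}(u',v').
\]
Thus deleting the first row and column leaves $J^*Q_{p+1,q}J$, where $J$ is the injective map sending a vertex to the sum of its children. This matrix is positive definite, so a large mass works again.
\end{proof}

\section{Criteria for Subnormality and the Shape of the Tree}
\subsection{Consistent systems}
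A consistent system imposes an inequality on the weights which, as we shall see, subnormality does not.

\begin{lem}\label{jensen}
If a densely defined $\slam$ has a consistent system, $v\in V^\circ$ and $w\in\dzi v$, then $|\lambda_v\lambda_w|\le\|\slam e_w\|^2$.
\end{lem}
\begin{proof}
Assume that $\lambda_v\lambda_w\ne0$ and let $u=\paa(v)$. By \eqref{cc}, $t^2\mu_u\ge|\lambda_v\lambda_w|^2\mu_w$ and $\int t\D\mu_w=\|\slam e_w\|^2$. Hence $\mu_w(\{0\})=0$, and Jensen's inequality gives
\[
1\ge|\lambda_v\lambda_w|^2\int t^{-2}\D\mu_w\ge|\lambda_v\lambda_w|^2\,\|\slam e_w\|^{-4}.\qedhere
\]
\end{proof}

\begin{thm}\label{thmC}
Let $\tcal$ be a countable leafless directed tree.
\begin{enumerate}
\item[(i)] If $\dep\le0$, then every subnormal weighted shift on $\tcal$ has a consistent system.
\item[(ii)] If $\dep\ge1$, then for every $R\ge1$ there is a subnormal weighted shift $\slam$ on $\tcal$ with positive weights and $\escr\subseteq\dzn\slam$ such that $\lambda_v\lambda_w>R\|\slam e_w\|^2$ for some $v\in V^\circ$ and $w\in\dzi v$. This shift has no consistent system.
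\end{enumerate}
\end{thm}
\begin{proof}
(i) A single vertex carries the consistent system $\{\delta_0\}$. So, by Lemma \ref{leaf}, we may pass to a leafless component and assume that the weights are nonzero. If there is no branching vertex, then each generation is a singleton, and the kernel given by Theorem \ref{main} is a consistent system.

Otherwise the tree has a root $o$, with children $v_i$, and no other vertex branches. In particular $e_{v_i}\in\dzn\slam$. Let $N$ be a normal extension and $T=N^*N$. For a polynomial $p$ put $L_i(p)=\is{p(T)e_{v_i}}{e_{v_i}}$. Then $\gamma_{i,n}:=L_i(t^n)=\|\slam^ne_{v_i}\|^2$ is a Stieltjes moment sequence with positive terms, and $\is{T^ne_{v_i}}{e_{v_j}}=0$ for $i\ne j$. For a finite sum $h=\sum_ip_i(T)e_{v_i}$, the inequality $|\is h{Ne_o}|\le\|N^*h\|$ reads
\begin{equation}\label{cs}
\Big|\sum_i\overline{\lambda_{v_i}}L_i(p_i)\Big|^2\le\sum_iL_i(t|p_i|^2).
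\end{equation}
Set $\vartheta_i=\sup\{|L_i(p)|^2\colon L_i(t|p|^2)\le1\}>0$. Suppose that $L_i(t|q_i|^2)\le1$ for all $i$ in a finite set. Then \eqref{cs} with $p_i=\lambda_{v_i}\overline{L_i(q_i)}\,q_i$ gives $\sum_i|\lambda_{v_i}|^2|L_i(q_i)|^2\le1$. Hence
\[
\sum_i|\lambda_{v_i}|^2\vartheta_i\le1.
\]
By the definition of $\vartheta_i$,
\[
\vartheta_i|z|^2+2\re\big(\bar zL_i(p)\big)+L_i(t|p|^2)\ge0
\]
for all $z\in\mathbb C$ and all polynomials $p$. This says that $(\vartheta_i,\gamma_{i,0},\gamma_{i,1},\ldots)$ is positive definite. Lemma \ref{moments}\,(i) yields a representing measure $\nu_i$ of $\{\gamma_{i,n}\}_{n=0}^\infty$ with $\nu_i(\{0\})=0$ and $\int t^{-1}\D\nu_i\le\vartheta_i$. Put
\[
\mu_v=\gamma_{i,n}^{-1}\,t^n\nu_i\ \text{ for }v\in\dzin n{v_i},\qquad
\mu_o=\sum_i|\lambda_{v_i}|^2\,t^{-1}\nu_i+\varepsilon_o\delta_0,
\]
where $\varepsilon_o\ge0$ makes $\mu_o$ a probability measure. These measures satisfy \eqref{cc}.

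(ii) Take a fork $Y$ containing $u_{-2}$, and let $0<\alpha<1$. Define
\begin{align*}
\begin{pmatrix}\nu_{v_n,v_n}&\nu_{v_n,w_n}\\\nu_{w_n,v_n}&\nu_{w_n,w_n}\end{pmatrix}
&=t^n\begin{pmatrix}\alpha\tau+\delta_0&\rho-\delta_0\\\rho-\delta_0&\alpha^{-1}\tau+\delta_0\end{pmatrix},&&n\ge0,\\
\nu_{u_n,u_n}&=t^n\big((\alpha+\alpha^{-1})\tau+2\rho\big),&&n<0,
\end{align*}
and let $\nu_{u,v}=0$ for all other pairs. These are finite measures. Since $\tau=|\rho|$, the matrices $[\nu_{u,v}(\sigma)]_{u,v\in G_k}$ are positive semidefinite. By \eqref{rho}, $\nu_{u,v}(\rbb_+)=0$ for $u\ne v$. Moreover,
\begin{equation}\label{K3m}
t\nu_{u,v}=\sum_{u'\in\dzi u}\ \sum_{v'\in\dzi v}\nu_{u',v'}.
\end{equation}
The only case to be checked is $u=v=u_{-1}$, and there the four atoms at $0$ cancel.

Put $m_0(v)=\nu_{v,v}(\rbb_+)$ and define $m$ by \eqref{pert}. The family $\{\delta_{u,v}\theta(u)\delta_1\}$ also satisfies \eqref{K3m}. It follows that
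\[
\mu_{u,v}=\frac{\nu_{u,v}+\varepsilon\,\delta_{u,v}\,\theta(u)\,\delta_1}{\sqrt{m(u)m(v)}}
\]
is a consistent kernel for $S_m$. By Theorem \ref{main}, $S_m$ is subnormal.

We have $m_0(v_0)\ge1$, $m_0(v_1)=\alpha M_1$ and $m_0(u_{-2})\le4\alpha^{-1}M_{-2}$. Therefore, as $\varepsilon\to0$,
\[
\frac{\|S_me_{v_0}\|^4}{\lambda_{u_{-1}}^2\lambda_{v_0}^2}
=\frac{m(\dzi{v_0})^2\,m(u_{-2})}{m(v_0)^3}
\longrightarrow\frac{m_0(v_1)^2\,m_0(u_{-2})}{m_0(v_0)^3}\le4\alpha M_1^2M_{-2}.
\]
Choose $\alpha$, and then $\varepsilon$, so that the left-hand side is less than $R^{-2}$. By Lemma \ref{jensen}, $S_m$ has no consistent system.
\end{proof}

\begin{rem}
Every bounded subnormal weighted shift on a directed tree has a consistent system \cite[Section 5.3]{A}, so it obeys Lemma \ref{jensen}. Hence the shifts in (ii) are not limits of bounded subnormal shifts on $\tcal$ in any sense that entails convergence of the weights and of the norms $\|\slam e_w\|$. They are therefore out of reach of the approximation used in \cite{A}.
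\end{rem}

For a surjective self-map $\phi$ of a countable set $X$ with positive point masses $m(x)$, the consistency condition (CC) of \cite{C,E} asks for probability measures $P_x$ such that
\[
\sum_{y\in\phi^{-1}(\{x\})}m(y)P_y=m(x)\,tP_x,\quad x\in X.
\]

\begin{cor}\label{comp}
There is an injective subnormal composition operator in an $L^2$-space over a discrete measure space which has a dense set of $C^\infty$-vectors and for which no family of probability measures satisfies {\em (CC)}.
\end{cor}
\begin{proof}
Let $S_m$ be the shift built in the proof of Theorem \ref{thmC}\,(ii) on $\tcal_{2,\infty}$, and let $\phi=\paa$. The unitary $f\mapsto\sqrt m\,f$ carries the operator $f\mapsto f\circ\phi$ in $L^2(V,m)$ to $S_m$. Condition (CC) is then \eqref{cc}.
\end{proof}

\subsection{The Halmos--Bram condition}
\begin{thm}\label{thmH}
Let $\tcal$ be a countable leafless directed tree.
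\begin{enumerate}
\item[(i)] If $\dep\le1$, then every weighted shift on $\tcal$ satisfying {\em (H)} is subnormal.
\item[(ii)] If $\dep\ge2$, then there is a weighted shift on $\tcal$ with positive weights which satisfies {\em (H)} and is not subnormal.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Lemma \ref{leaf} and Theorem \ref{classical}, we may pass to a leafless component with a branching vertex. So we assume that the weights are nonzero, that $G_0$ consists of the root, and that every vertex of $G_k$, $k\ge2$, has exactly one child.

We start from the standard formally normal extension (cf.\ \cite{ss1}). On polynomials in $\zeta$ with coefficients in $\dzn\slam$, consider the form
\[
\Big\langle\sum_j\zeta^jf_j,\sum_i\zeta^ig_i\Big\rangle=\sum_{i,j}\is{\slam^if_j}{\slam^jg_i},
\]
which is nonnegative by (H). Let $N$ apply $\slam$ to the coefficients, and let $M$ be multiplication by $\zeta$. These maps commute and are adjoint to each other with respect to the form. Hence they act on the quotient $\mathcal P$ by the null vectors. The completion of $\mathcal P$ contains $\ell^2(V)$ isometrically, and $N=\slam$ on $\dzn\slam$. Moreover, $N\subseteq M^*$, $M\subseteq N^*$ and $\|Mg\|=\|Ng\|$ for $g\in\mathcal P$.

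Put $R_0=M^*$ and $R_1=\overline N$; both are closed extensions of $N$. The selfadjoint operators $R_0R_0^*=M^*\overline M$ and $R_1^*R_1=N^*\overline N$ are associated with the same closed form, so they are equal. Let $E_0$, $E_1$, $E_2$ be the spectral measures of
\[
R_0^*R_0,\qquad R_0R_0^*=R_1^*R_1,\qquad R_1R_1^*,
\]
respectively. The polar decomposition of $R_k$ gives, for $k=0,1$ and bounded $\sigma$,
\[
\is{E_{k+1}(\sigma)R_kf}{R_kg}=\int_\sigma t\,\is{E_k(\mathrm dt)f}g,\quad f,g\in\dz{R_k}.
\]
Define $\mu_{u,v}=\is{E_k(\cdot)e_u}{e_v}$ for $u,v\in G_k$, $k=0,1,2$. Then (K1) and (K2) hold on these generations, and (K3) holds on $G_0$ and $G_1$.

For $u,v\in G_2$, $u'\in\dzin nu$ and $v'\in\dzin nv$, put
\[
\mu_{u',v'}=\big(\lambda_{u|u'}\overline{\lambda_{v|v'}}\big)^{-1}\,t^n\mu_{u,v}.
\]
The operator $R_1R_1^*$ extends $MN$, which leaves $\mathcal P$ invariant. So these measures are finite and
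\[
\int t^n\D\mu_{u,v}=\is{(MN)^ne_u}{e_v}=\is{\slam^ne_u}{\slam^ne_v}=\delta_{u,v}|\lambda_{u|u'}|^2.
\]
This gives (K2) on the remaining generations, where (K1) and (K3) are evident. By Theorem \ref{main}, $\slam$ is subnormal.

(ii) On generations $-3,\ldots,2$ of $\tcal_{2,\infty}$, labelled as a fork, define $m_0$ by
\[
\begin{array}{c|ccc|ccc|ccc}
&u_{-3}&u_{-2}&u_{-1}&v_0&v_1&v_2&w_0&w_1&w_2\\\hline
m_0&17/2&5&3&1&1&1.01&1&2&B
\end{array}
\]
The matrices $Q_{2,2}$ and $Q_{1,2}$ are diagonal with positive entries. Up to the order of the indices, $Q_{0,2}$, $Q_{-1,2}$, $Q_{-2,2}$ and $Q_{-3,2}$ are
\begin{gather*}
\begin{pmatrix}1&1\\1&1.01\end{pmatrix}\oplus\begin{pmatrix}1&2\\2&B\end{pmatrix},\qquad
\begin{pmatrix}3&1&1\\1&1&0\\1&0&2\end{pmatrix},\\
\begin{pmatrix}5&3&1&1\\3&2&1&2\\1&1&1.01&0\\1&2&0&B\end{pmatrix},\qquad
\begin{pmatrix}17/2&5&3\\5&3&2\\3&2&3\end{pmatrix}.
\end{gather*}
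The leading minors of the second matrix are $3,2,3$. Those of the fourth are $17/2,1/2,1/2$. The first three leading minors of the third are $5,1,0.01$. So all these matrices are positive definite for large $B$. Extend $m_0$ to $\tcal_{2,\infty}$ by Lemma \ref{ext}.

Take a fork $Y$ in $\tcal$ containing $u_{-3}$. It is a copy of $\tcal_{2,\infty}$ or of the subtree formed by the descendants of one of its vertices. Transfer $m_0$ to $Y$ and define $m$ by \eqref{pert}. Each $Q_k^{m_0}$ on $\tcal$ is a principal submatrix of the corresponding matrix on $\tcal_{2,\infty}$, bordered by zeros. Hence $Q_k^m=Q_k^{m_0}+\varepsilon Q_k^\theta$ is positive semidefinite, and $S_m$ satisfies (H) by \eqref{HQ}.

Now take $S=S_m$, $x=x_{u_{-3}}$ and $g=x_{v_0}$ in Lemma \ref{ineq}. By \eqref{gram}, as $\varepsilon\to0$ the left-hand side tends to
\[
\tfrac{17}2-20+12-2+1+2\sqrt5\,(1-2+1.01)^{1/2}=-\tfrac12+\tfrac{\sqrt5}5<0.
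\]
Thus $S_m$ is not subnormal for small $\varepsilon$.
\end{proof}

\begin{rem}
Theorems \ref{thmC} and \ref{thmH} settle the same questions for an arbitrary directed tree, if zero weights are allowed. One only has to compute $\mathsf d$ for the subtree of those vertices at which an infinite directed path starts (with $\mathsf d=-1$ if there are none). Indeed, by Lemma \ref{leaf} all nontrivial components lie in this subtree. In the other direction, a counterexample on a fork can be extended by zero weights.
\end{rem}

\subsection{Lambert's condition}
\begin{thm}\label{thmL}
Let $\tcal$ be a countable leafless directed tree. If $\dep=-1$, then every weighted shift on $\tcal$ satisfying {\em (L)} is subnormal. Otherwise there is a weighted shift on $\tcal$ with positive weights which satisfies {\em (L)} and is not even hyponormal.
\end{thm}
\begin{proof}
If $\dep=-1$, then the components are paths. A nontrivial one has no last vertex, because $(1,c,0,0,\ldots)$ is not a Stieltjes moment sequence for $c>0$. So Theorem \ref{classical} applies.

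Otherwise take a fork and $\alpha>0$, and consider the positive measure $\nu=\alpha\delta_1+\tau+\rho$ on $[1,\infty)$. Define $m$ by \eqref{pert} with
\[
m_0(u_n)=\int t^n\D\nu,\qquad m_0(v_n)=\int t^n\D(\delta_0+\alpha\delta_1),\qquad m_0(w_n)=M_n.
\]
By \eqref{rho}, $\int t^n\D\nu=m_0(v_n)+m_0(w_n)$ for $n\ge0$. Hence $\{m_0(\dzin nu)\}_{n=0}^\infty$ is a Stieltjes moment sequence for every $u\in V$. So is the sequence
\[
\|S_m^nx_u\|^2=m_0(\dzin nu)+\varepsilon\theta(u),\quad n\in\zbb_+,
\]
and thus (L) holds. As $\varepsilon\to0$,
\[
\|S_m^*e_{v_0}\|^2=\lambda_{v_0}^2\to\frac{1+\alpha}{m_0(u_{-1})}\ge\frac1{\alpha+2M_{-1}},\qquad
\|S_me_{v_0}\|^2\to\frac\alpha{1+\alpha}.
\]
For small $\alpha$ and $\varepsilon$ we get $\|S_m^*e_{v_0}\|>\|S_me_{v_0}\|$.
\end{proof}

\subsection{The size of the kernel}
We finish by showing that the matrices in Theorem \ref{main} cannot be required to split into blocks of bounded size.

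\begin{pro}\label{size}
For every integer $\eta\ge2$ there is a subnormal weighted shift on $\tcal_{\eta,1}$ with positive weights which has the following property. For no consistent kernel can the $\eta$ children of the branching vertex be partitioned into nonempty sets $I$ and $J$ with $\mu_{v,w}=0$ for all $v\in I$ and $w\in J$.
\end{pro}
\begin{proof}
Let $u_{-2}$ be the root and $u_{-1}$ the branching vertex. Give each $v\in G_0$ the mass $1$, and give its child the mass $a_v$. Here $a_v=1/2$ for one vertex $v=v_*$, and $a_v=1$ for the others. Put
\[
m(u_{-1})=\eta+1+\varepsilon,\qquad m(u_{-2})=\frac{m(u_{-1})^2}\eta+\varepsilon,
\]
where $\varepsilon>0$ is so small that $m(u_{-2})<\eta+2+\frac1{\eta-1}$. Since $m(u_{-1})>\sum_va_v^{-1}$ and $\eta\,m(u_{-2})>m(u_{-1})^2$, the matrices $Q_{k,1}$, $-2\le k\le1$, are positive definite. Extend $m$ by Lemma \ref{ext} and restrict it to $\tcal_{\eta,1}$. By \eqref{HQ} and Theorem \ref{thmH}\,(i), $S_m$ is subnormal.

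Suppose that some consistent kernel splits, with $v_*\in I$. Let $F$ be its semispectral measure, and write $\nu_f=\is{F(\cdot)f}f$. For $K\in\{I,J\}$ put
\[
f_K=\sum_{v\in K}x_v,\qquad h_K=\sum_{v\in K}a_v^{-1}x_v,\qquad s_K=\sum_{v\in K}a_v^{-1}.
\]
By \eqref{FS} and the splitting, $t^2\nu_{x_{u_{-2}}}=\nu_{f_I}+\nu_{f_J}$. In particular $\nu_{f_K}(\{0\})=0$. We also have
\[
\is{f_K}{h_K}=s_K,\qquad \int t\D\nu_{h_K}=\|S_mh_K\|^2=s_K.
\]
The Cauchy--Schwarz inequality in the Naimark dilation gives $\int t^{-1}\D\nu_{f_K}\ge s_K$. As $\nu_{f_K}(\rbb_+)=|K|$, a second application gives $\int t^{-2}\D\nu_{f_K}\ge s_K^2/|K|$. Therefore
\[
m(u_{-2})\ge\frac{(|I|+1)^2}{|I|}+|J|=\eta+2+\frac1{|I|}\ge\eta+2+\frac1{\eta-1},
\]
which contradicts the choice of $\varepsilon$.
\end{proof}

\end{document}
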